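# Heavy-tailed Jackson networks: the balanced case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact tail asymptotics of the stationary queue length at a single station of a stable generalized Jackson network. Each service time distribution has either a regularly varying tail of index less than −2, or moments of all orders. The routing is arbitrary, and no values of the rates are excluded. In particular, we treat the balanced case, in which some stations, when working without rest, feed the given station at exactly its service rate. The tail at $x$ is then a sum of terms of two kinds. The first come from services of length of order $x$, followed by a fluid overload. The second come from services of length of order $x^2$, followed by a Brownian fluctuation.

## 1. Introduction

A generalized Jackson network consists of $d$ single-server stations. Customers arrive from outside at station $i$ in a renewal stream of rate $a_i\ge0$. Service times there have distribution $F_i$ and mean $1/\mu_i$. After service, a customer moves to station $k$ with probability $p_{ik}$, and leaves with the remaining probability. All these ingredients are independent, and no server idles while customers are present. We suppose that $P=(p_{ik})$ has spectral radius less than 1, put $R:=I-P^{\top}$, and assume the stability condition
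$$0<\lambda_i<\mu_i\quad\text{for all }i,\qquad\text{where }\lambda:=R^{-1}a. \tag{1.1}$$
The problem is to find the asymptotics of $\mathbb P[Q_j>x]$, where $Q_j$ is the stationary number of customers at a given station $j$, when some of the tails $\bar F_i:=1-F_i$ vary regularly.

For one station, a long queue is caused by one long service, and its probability is of order $x\bar F_1(x)$ (Asmussen, Klüppelberg & Sigman 1999). In a network, a long service also leaves a backlog, which is later released at full speed. If all stations in a set $J$ have backlogs, the output rates $\theta^J$ and input rates $\lambda^J$ solve traffic equations of the kind studied by Goodman & Massey (1984):
$$\lambda^J=a+P^{\top}\theta^J,\qquad \theta^J_i=\mu_i\ \ (i\in J),\qquad \theta^J_i=\min(\mu_i,\lambda^J_i)\ \ (i\notin J). \tag{1.2}$$

For $j\notin J$, there are three possibilities. If $\lambda_j^J<\mu_j$, the backlogs do no harm at $j$. If $\lambda_j^J>\mu_j$, then $Q_j$ grows linearly, and services of length of order $x$ suffice to bring it to level $x$. In the *balanced* case $\lambda_j^J=\mu_j$, the queue grows only through random fluctuations, which a fluid approximation cannot see. Balance occurs as soon as two servers of equal speed are placed in series.

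Earlier exact results for general routing concern the network as a whole. Baccelli, Foss & Lelarge (2005) treat the time needed to empty the stationary network, and Foss, Miyazawa & Yuan (2025) treat its busy period. Finer quantities have been studied in special systems. Baccelli & Foss (2004) consider two queues in series, and a Gaussian integral enters their formula when the service rates are equal. Foss & Miyazawa (2014, 2018) consider a two-node fluid network and a single queue with feedback.

The idea that a rare event is produced by a minimal *set* of long jumps appears in Zwart, Borst & Mandjes (2004), for one fluid queue, and in Chen, Blanchet, Rhee & Zwart (2019), for fluid networks over a finite horizon. Competition between the time scales $x$ and $x^2$ was found by Blanchet & Murthy (2015), who determined the order of magnitude of the delay tail in a half-loaded two-server queue.

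Here we give exact asymptotics for any station of any network satisfying (1.1), balanced or not, under the conditions of Section 2. These conditions imply finite variances; the infinite variance case is not treated. The main difficulty is that a balanced station has a long memory, so that every time scale between $x$ and $x^2$ could contribute. We first bound the queues by an induction over time scales, and then use this bound to show that only the two extreme scales matter.

## 2. Results

The station $j$ is fixed throughout. We make two assumptions.

**(A1)** The interarrival times are positive, unbounded and spread out, and have moments of all orders. Their variance in stream $i$ is $\tilde v_i$.

**(A2)** The service times are positive, with variances $v_i$, and $v_j>0$. For $i$ in a set $H$, the tail $\bar F_i$ varies regularly with index $-\alpha_i$, where $\alpha_i>2$. For $i\notin H$, $F_i$ has moments of all orders.

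The Markov process of queue lengths and residual times then has a unique stationary distribution (Dai 1995). We let it run in equilibrium for all $t\in\mathbb R$.

Call $J\subset H$ *overloading* if $j\in J$ or $\lambda_j^J>\mu_j$, and *balancing* if $j\notin J$ and $\lambda_j^J=\mu_j$. Let $\mathcal O$ and $\mathcal B$ be the families of minimal overloading and minimal balancing sets. By (1.1), neither contains the empty set. Write
$$\psi_J(x):=\prod_{i\in J}x\bar F_i(x),\qquad \kappa_J:=\sum_{i\in J}(\alpha_i-1),\qquad \Psi(x):=\sum_{J\in\mathcal O}\psi_J(x)+\sum_{J\in\mathcal B}\psi_J(x^2).$$

Put $b:=3\max_i\mu_i$; integer parts are omitted throughout. Given $T,\delta>0$, consider at each station the first $2bTn$ services begun after time $-Tn$. Let $\Lambda_J(n)$ be the event that exactly one of these is longer than $\delta n$ at each station of $J$, and that none is at any other station. Our first theorem identifies the causes of a long queue.

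**Theorem 2.1.** *Assume (1.1), (A1) and (A2). If $\mathcal O\cup\mathcal B$ is empty, then $Q_j(0)$ has moments of all orders. Otherwise, for every $\zeta>0$, there are $T$ and $\delta$ such that, for all large $x$,*
$$\mathbb P\Big[\{Q_j(0)>x\}\setminus\Big(\bigcup_{J\in\mathcal O}\Lambda_J(x)\cup\bigcup_{J\in\mathcal B}\Lambda_J(x^2)\Big)\Big]\le\zeta\,\Psi(x).$$

To describe the effect of these services, we use the reflection map (Harrison & Reiman 1981; Whitt 2002, Section 14.2). For each càdlàg path $f$ in $\mathbb R^d$ with $f(0)\ge0$, there is a unique pair $(q,\ell)$ such that $q=f+R\ell\ge0$, the *regulator* $\ell$ is nondecreasing from $0$, and $\int q_i\,d\ell_i=0$ for each $i$. We write $q=\Gamma(f)$. Both $q$ and $\ell$ are Lipschitz functions of $f$ in the supremum norm, with a constant $C_\Gamma$ depending only on $P$, and
$$\ell_i(t)=\sup_{s\le t}\,[(P^{\top}\ell)_i(s)-f_i(s)]^+. \tag{2.1}$$

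A *pause* is an interval during which a station cannot work. Given finitely many pauses, let $m_i(t)$ be $\mu_i$ times the time in $[0,t]$ for which station $i$ is not paused. The *fluid model* has contents $q$ and cumulative outputs $z$ given by
$$f(t):=q(0)+at-Rm(t),\qquad q:=\Gamma(f),\qquad z:=m-\ell. \tag{2.2}$$
For $u,y\in(0,\infty)^J$, take $q(0)=0$, and let each $i\in J$ pause for a time $y_i$, beginning at the first instant $\tau_i$ at which $z_i=u_i$. Give $(u,y)$ the measure
$$\nu_J(du,dy):=\prod_{i\in J}du_i\;\alpha_iy_i^{-\alpha_i-1}dy_i .$$

The Gaussian noise along this fluid path is
$$\chi(t):=W^A(t)+\sum_{k}\big\{W^{k}(z_k(t))-W^S_k(z_k(t))\,R\mathbf 1_k\big\},$$
where $\mathbf 1_k$ is the $k$th unit vector and the $W$'s are independent centred Brownian motions. The coordinates $W_i^A$ are independent, with variance rates $a_i^3\tilde v_i$. The process $W^k$ has covariance rates $p_{ki}(\delta_{il}-p_{kl})$, and the real process $W_k^S$ has variance rate $\mu_k^2v_k$. For $J\in\mathcal B$, we show below that $q_j\equiv0$, and that
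$$Z(t):=\lim_{M\to\infty}M\,\Gamma_j(f+\chi/M)(t)$$
exists. It is a directional derivative of $\Gamma$, in the sense of Mandelbaum & Ramanan (2010).

**Theorem 2.2.** *Assume (1.1), (A1) and (A2), and that $\mathcal O\cup\mathcal B$ is not empty. Then the limits*
$$K_J:=\lim_{T\to\infty}\nu_J\{q_j(T)>1\}\quad(J\in\mathcal O),\qquad K_J:=\lim_{T\to\infty}\int\mathbb P[Z(T)>1]\,d\nu_J\quad(J\in\mathcal B)$$
*exist and lie in $(0,\infty)$, and, as $x\to\infty$,*
$$\mathbb P[Q_j(0)>x]\ \sim\ \sum_{J\in\mathcal O}K_J\prod_{i\in J}x\bar F_i(x)\;+\;\sum_{J\in\mathcal B}K_J\prod_{i\in J}x^2\bar F_i(x^2).$$

**Corollary 2.3.** *Under the conditions of Theorem 2.2:*

*(a) The tail of $Q_j(0)$ varies regularly, with index $-\min\{\min_{\mathcal O}\kappa_J,\ 2\min_{\mathcal B}\kappa_J\}$.*

*(b) Let $J=\{i\}$, and compute $q$ and $Z$ for a single pause $[0,1]$ at station $i$. According as $J\in\mathcal O$ or $J\in\mathcal B$,*
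$$K_J=\frac{\lambda_i\alpha_i}{\alpha_i-1}\int_0^\infty q_j(t)^{\alpha_i-1}dt\qquad\text{or}\qquad K_J=\frac{\lambda_i\alpha_i}{\alpha_i-1}\int_0^\infty\mathbb E\,Z(t)^{2\alpha_i-2}dt .$$

**Example.** Take stations in series, with input rate $a$, a common service rate $\mu$ and a common variance $v$. Let $H=\{1\}$, $\alpha=\alpha_1$ and $j\ge2$. Then $\mathcal O=\emptyset$ and $\mathcal B=\{\{1\}\}$. After a unit pause, station 1 is busy for a time $t_*=a/(\mu-a)$, and $Z$ vanishes outside $[1,1+t_*]$. For $0<t<t_*$,
$$Z(1+t)=(\mu^3v)^{1/2}\{M_j(t)-M_{j-1}(t)\},$$
where the $M_k$ are the Brownian last passage times of Glynn & Whitt (1991). By Baryshnikov (2001), the $M_k(1)$ are jointly distributed as the largest eigenvalues $\xi_k$ of the $k\times k$ corners of a GUE matrix with entries of unit variance. Hence
$$\mathbb P[Q_j>x]\sim\frac{a\,t_*^{\alpha}(\mu^3v)^{\alpha-1}}{\alpha-1}\;\mathbb E(\xi_j-\xi_{j-1})^{2\alpha-2}\;x^2\bar F_1(x^2).$$

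For an example with feedback, let customers enter at station 1, pass to station 2, and then return to station 1 with probability $p$. Let $H=\{1,2\}$ and $j=1$, so that $\lambda_1^{\{2\}}=a+p\mu_2$. According as $\mu_1$ is less than, equal to or greater than $a+p\mu_2$, the tail exponent of $Q_1$ is
$$\min(\alpha_1-1,\ \alpha_2-1),\qquad\min(\alpha_1-1,\ 2\alpha_2-2)\qquad\text{or}\qquad\alpha_1-1 .$$

## 3. Proofs

### 3.1 The fluid model and the basic lemma

The map of which $\theta^J$ is a fixed point is monotone, and is a contraction in the supremum norm weighted by $R^{-1}\mathbf 1$. Thus $\theta^J$ is unique, lies above every subsolution and below every supersolution, and increases with $J$. The same comparison principle applies to the other rate equations below. Put
$$U(J):=\{i\notin J:\lambda_i^J<\mu_i\}.$$
We write $Q_U:=\sum_{i\in U}Q_i$, and $\Delta g:=g(t)-g(s)$. The first lemma shows that the stations of $U(J)$ drain, whatever the others do.

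**Lemma 3.1.** *There is a constant $C_0\ge1$ with the following property. Let $U=U(J)$ and $e\ge0$. Let $Q_i\ge0$ $(i\in U)$ and $D_1,\dots,D_d$ be càdlàg functions on $[t_0,t_1]$, with no jump of any $Q_i$ exceeding $e$. Suppose that, for all $s\le t$,*

1. *$\Delta Q_i\le a_i(t-s)-(R\Delta D)_i+e$ for $i\in U$;*
2. *$\Delta D_k\le\mu_k(t-s)+e$ for $k\notin U$;*
3. *$\Delta D_i\ge\mu_i(t-s)-e$ if $i\in U$ and $Q_i>0$ on $(s,t)$.*

*Then, on $[t_0+C_0Q_U(t_0),\,t_1]$, we have $Q_U\le C_0e$, and each $Q_i$ has a zero in every subinterval longer than $C_0e$.*

**Proof.** Let $P_U$ and $R_U$ be the restrictions of $P$ and $R$ to $U$. Put $N:=R_U^{-1}Q$, $\omega:=R_U^{-1}\mathbf 1\ge\mathbf 1$ and $V:=\max_iN_i/\omega_i$. Then $N=Q+P_U^{\top}N$, and $P_U^{\top}\omega=\omega-\mathbf 1\le\rho\,\omega$ for some $\rho<1$.

Insert condition 2 into condition 1, apply $R_U^{-1}\ge0$, and use (1.2). This gives
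$$\Delta N_i\le\lambda_i^J(t-s)-\Delta D_i+(d+1)e\,\omega_i .$$
With $\gamma:=\min_{i\in U}(\mu_i-\lambda_i^J)/\omega_i>0$, condition 3 now yields
$$\Delta N_i/\omega_i\le-\gamma(t-s)+(d+2)e\qquad\text{if }Q_i>0\text{ on }(s,t). \tag{3.1}$$

Let $\varphi(t):=(V(t_0)-\gamma(t-t_0))^+$ and $S:=\sup(V-\varphi)\ge0$. Fix $i$ and $t$. If $Q_i$ has no zero in $[t_0,t]$, use (3.1) with $s=t_0$. Otherwise, use it with $s$ the supremum of these zeros; then $Q_i(s)\le e$, so that $N_i(s)/\omega_i\le e+\rho V(s)$. In both cases,
$$N_i(t)/\omega_i\le\varphi(t)+\rho S+(d+3)e .$$
Hence $S\le(d+3)e/(1-\rho)$. Since $V\le Q_U\le V\sum_i\omega_i$, the first assertion follows. The second then follows from (3.1), because $N_i\ge0$. ⋄

We next recall the piecewise linear structure of the fluid model (Chen & Mandelbaum 1991). Divide time into *phases*. A phase ends when a pause begins or ends, or when a positive $q_i$ reaches zero. Within a phase, the output rates solve
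$$z_i'=\begin{cases}0&\text{if }i\text{ is paused},\\ \mu_i&\text{if }i\text{ is not paused and }q_i>0\text{ at the start of the phase},\\ \min\{\mu_i,(a+P^{\top}z')_i\}&\text{otherwise.}\end{cases} \tag{3.2}$$
Indeed, the path so constructed has the properties that define $\Gamma(f)$. Its slopes belong to a fixed finite set.

If a phase ends only because stations empty, the old rates are a supersolution of the new equations. The rates thus decrease, and an emptied station stays empty until a pause next begins or ends. A path with $k$ pauses therefore has at most $(2k+1)(d+1)$ phases.

**Lemma 3.2.** *Suppose that $q_j$ increases during a phase in which no $q_i$, $i\in U(J)$, decreases. Then either $j$ is paused or $\lambda_j^J>\mu_j$.*

**Proof.** Outside $U=U(J)$, we have $z_i'\le\mu_i=\theta_i^J$. On $U$, we have $z'\le a+P^{\top}z'$ and $\theta^J=a+P^{\top}\theta^J$. Since $R_U^{-1}\ge0$, it follows that $z'\le\theta^J$, so the input rate at $j$ is at most $\lambda^J_j$. If $j$ is not paused, that rate must exceed $\mu_j$. ⋄

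Lemma 3.1 applies to the fluid model, with $D=z$ and $e=0$, on any interval in which no station of $U$ is paused. If $q(0)=0$ and all pauses are in $J$, it gives $q_{U(J)}\equiv0$. Lemma 3.2 then shows that
$$q_j\equiv0\quad\text{unless }J\text{ is overloading}. \tag{3.3}$$

We now turn to the network itself. Let $\mathcal F_t$ be its history up to time $t$, including the residual times. The services and interarrival times begun after $t$, and the routing decisions made after $t$, form independent i.i.d. sequences, independent of $\mathcal F_t$. This has the following consequence.

**(I)** *For distinct stations $i$ and arbitrary times $t_i$, the sequences of service times begun at $i$ after $t_i$ are independent.*

To see this, take a station with the latest $t_i$. The other sequences are determined by $\mathcal F_{t_i}$ and by the later service times at the other stations, and induction completes the argument.

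We also use the maximal form of the inequality of Bennett (1962). For independent centred random variables $\xi_k$ with $|\xi_k|\le h$ and total variance $\sigma^2$, it gives
$$\mathbb P\Big[\max_n\Big|\sum_{k\le n}\xi_k\Big|>s\Big]\le2\big(3\sigma^2/(sh)\big)^{s/h}. \tag{3.4}$$
For $n$ centred i.i.d. terms with moments of all orders, the same probability is $O((n/s^2)^p)$ for every $p$, by the inequalities of Doob and Rosenthal.

Fix any $p\ge3+2\sum_{i\in H}\alpha_i$. Let $\varepsilon\le1/4$ be a constant to be chosen shortly, and put $\delta_0:=\varepsilon/(2p)$. Let $\sigma_{i1},\sigma_{i2},\dots$ be the service times begun at $i$ after time $t-L$. For $i\in H$, define
$$E_i(t,L):=\{\sigma_{ik}>\delta_0L\text{ for some }k\le bL\}.$$
Let $E_0(t,L)$ be the event that at least one of the following happens:

- $\sigma_{ik}>\delta_0L$ for some $i\notin H$ and $k\le bL$;
- $|\sum_{k\le n}\sigma_{ik}1\{\sigma_{ik}\le\delta_0L\}-n/\mu_i|>\varepsilon L$ for some $i$ and some $n\le bL$;
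- for some $i$, $k$ and $n\le bL+1$, the number routed to $k$ among the first $n$ departures from $i$ after $t-L$ differs from $np_{ik}$ by more than $\varepsilon L$;
- for some $i$ and $s\le L$, the number of outside arrivals at $i$ in $(t-L,t-L+s]$ differs from $a_is$ by more than $\varepsilon L$.

The inequalities above give $\mathbb P[E_0(t,L)]=O(L^{-p})$. Off $E_0(t,L)$, for large $L$, at most $bL$ services begin at any station during $(t-L,t]$.

Finally, put
$$G_i(t,L):=\bigcup_{k\ge0}E_i(t,2^kL),\qquad J(t,L):=\{i\in H:G_i(t,L)\text{ occurs}\}.$$
We abbreviate $\psi_{\{i\}}$ to $\psi_i$. By (I) and Potter's bounds (Bingham, Goldie & Teugels 1987, Theorem 1.5.6), for large $L$ and $L_i$,
$$\mathbb P[G_0(t,L)]\le CL^{-p},\qquad \mathbb P\Big[\bigcap_{i\in J}G_i(t_i,L_i)\Big]\le C\prod_{i\in J}\psi_i(L_i). \tag{3.5}$$

**Lemma 3.3.** *If $\varepsilon$ is small enough and $L$ large enough, the following hold almost surely off $G_0(t,L)$, with $J=J(t,L)$.*

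*(a) For $i\notin J$, a service in progress at $i$ at time $t$ has length at most $L$.*

*(b) For $i\in U(J)$, we have $Q_i(t)\le L$, and $Q_i$ has a zero in $[t-L/4,t]$.*

**Proof.** Take $t=0$, and let $L'=2^kL$ with $k\ge0$. By stationarity, every service begins at a finite time. If $i\notin J$, a service in progress at $i$ at time $-L'$ thus began in $(-L'',-L''/2]$, for some $L''=2^{k'}L>L'$. Its length is at most $\varepsilon L''$ and at least $L''/2-L'$, whence $L''\le4L'$. So every service at $i$ that meets $[-L',0]$ has length at most $4\varepsilon L'$. This proves (a).

Let $D_i$ count the departures from $i$, and let $-L'\le s\le t\le0$. At any station $l$, all but the first of the services completed in $(s,t]$ lie within that interval. Hence
$$(\Delta D_l-1)/\mu_l-2\varepsilon L'\le t-s.$$
If $i\notin J$ and $Q_i>0$ on $(s,t)$, then $\Delta D_i+1$ consecutive services cover $(s,t)$, and so
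$$t-s\le(\Delta D_i+1)/\mu_i+6\varepsilon L'.$$
Together with the bounds on arrivals and routing, these inequalities verify the hypotheses of Lemma 3.1 on $[-L',0]$, with $e=C_1\varepsilon L'$. Here $C_1$ does not depend on $\varepsilon$, provided that $\varepsilon L\ge1$. Choose $\varepsilon$ so that $4C_0^2C_1\varepsilon<1$.

Suppose that $C_0Q_U(-L')\le L'/2$, where $U=U(J)$. By Lemma 3.1, $C_0Q_U\le L'/4$ on $[-L'/2,0]$, so the supposition also holds with $L'/2$ in place of $L'$. By stationarity, it holds almost surely for infinitely many $k$. By downward induction, it holds for $L'=L$, and Lemma 3.1 gives (b). ⋄

We shall also need the usual representation of the network as a reflected process (Reiman 1984). Start the clock at any time, and regard some of the services as pauses. Let $A$ count outside arrivals, and let $\Phi_k(n)$ count the destinations of the first $n$ departures from $k$. Let $I_i$ be the idle time at $i$, and $B_i$ the time spent on services that are not pauses. Then $m_i=\mu_i(B_i+I_i)$, and, with $f$ as in (2.2) and $q(0)=Q(0)$,
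$$Q=\Gamma(f+X),\qquad X:=(A-at)+\Big(\sum_k\Phi_k(D_k)-P^{\top}D\Big)-R(D-\mu B). \tag{3.6}$$
The regulator is $\mu I$, products being taken coordinatewise.

### 3.2 Proof of Theorem 2.1

If $j\notin U(J)$, then $J$ contains a member of $\mathcal O\cup\mathcal B$. If there are no such members, Lemma 3.3 gives $\mathbb P[Q_j(0)>x]\le\mathbb P[G_0(0,x)]=O(x^{-p})$, with $p$ arbitrary. So suppose that $\mathcal O\cup\mathcal B\ne\emptyset$. Then $x^{2-p}=o(\Psi(x))$.

Let $\Theta$ be the time elapsed at 0 since station $j$ was last empty. By Lemma 3.3, off $G_0(0,L)$,
$$\Theta>L/4\quad\Longrightarrow\quad J(0,L)\text{ contains a member of }\mathcal O\cup\mathcal B. \tag{3.7}$$
The next lemma shows that a long queue requires either a large fluctuation or a moment of true overload.

**Lemma 3.4.** *There is a $c>0$ with the following property. For $x\le L\le x^2$, there is an event $\mathcal X_L$, independent of $J(0,L)$, with $\mathbb P[\mathcal X_L]\le C(L/x^2)^p$. Apart from an event of probability $O(x^{1-p})$, the event $\{Q_j(0)>x,\ \Theta<L\}\setminus\mathcal X_L$ implies that $J(s,cx)$ is overloading for some $s\in[-L,0]\cap cx\mathbb Z$.*

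**Proof.** Use (3.6) on $[-L,0]$, regarding as pauses the services longer than $\delta_1x$, where $\delta_1\le\delta_0$ is chosen below. Call the other services *short*.

Since $\alpha_i>2$, each $L\bar F_i(\delta_1x)$ is bounded by a fixed negative power of $x$ for large $x$. Hence there is a $k_0$, not depending on $\delta_1$, such that more than $k_0$ pauses meet $[-L,0]$ only with probability $O(x^{-p})$. We discard this event. The number of phases of $q$ is then bounded by a constant.

Given $\eta>0$, let $\mathcal X_L$ be the event that, in one of the sequences of interarrival times, routing indicators or short service times after $-L$, one of the first $bL+1$ partial sums differs from its mean by more than $\eta x$. If $\delta_1\le\eta/p$, then (3.4) and the remark following it give the stated bound on $\mathbb P[\mathcal X_L]$. These sequences are independent of $\mathcal F_{-L}$ and of the positions and lengths of the remaining services, which together determine $J(0,L)$.

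The mean of a short service time at $i$ is $1/\mu_i+o(1/x)$. So, off $\mathcal X_L$ and a further event of probability $O(x^{-p})$, we have $|X|\le C_2\eta x$ on $[-L,0]$, with $C_2$ independent of $\eta$. Hence $|Q-q|\le C_\Gamma C_2\eta x$ there.

Suppose now that $Q_j(0)>x$ and $\Theta<L$. If $\eta$ is small, $q_j$ rises by at least $x/2$ within $[-L,0]$. It therefore increases throughout some phase of length at least $c_1x$. In the middle third of this phase, every $q_i$ that is decreasing is at least $c_2x$. The constants $c_1,c_2>0$ depend only on $k_0$ and on the finite set of slopes.

Take $c<\min(c_1/3,c_2/2)$, and take $\eta$ so small that $C_\Gamma C_2\eta\le\min(c,1/4)$. Choose $s\in cx\mathbb Z$ in that middle third, and put $J=J(s,cx)$. We may discard the events $G_0(s,cx)$ for all $O(x)$ possible values of $s$.

Each station whose fluid content is decreasing has $Q_i(s)>cx$, and so lies outside $U(J)$, by Lemma 3.3(b). By Lemma 3.2, either $\lambda_j^J>\mu_j$, or $j$ is paused throughout the phase. In the latter case, $j\in J$ by Lemma 3.3(a). ⋄

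Fix $T_0\ge2$, and consider first the intermediate range $T_0x\le\Theta<x^2/T_0$. Here $L/2\le\Theta<L$ for some $L=2^kT_0x\le2x^2/T_0$. By (3.5), (3.7) and Lemma 3.4, the probability that this happens and $Q_j(0)>x$ is at most
$$C\sum_L\ \sum_{J\in\mathcal O\cup\mathcal B}\psi_J(L)\Big\{\Big(\frac L{x^2}\Big)^p+\frac Lx\sum_{J'\in\mathcal O}\psi_{J'\setminus J}(x)\Big\}+o(\Psi(x)). \tag{3.8}$$
Choose $\beta\in(0,1]$ with $\beta<\min_{i\in H}\alpha_i-2$. Potter's bounds give
$$\psi_J(L)\le C(x^2/L)^{p-1}\psi_J(x^2),\qquad \psi_J(L)\le C(L/x)^{-1-\beta}\psi_J(x).$$
Use these for the first and second terms in the braces respectively, and note that $\psi_J(x)\psi_{J'\setminus J}(x)\le\psi_{J'}(x)$ for large $x$. The sums over $L$ are geometric. Thus (3.8) is at most $(CT_0^{-\beta}+o(1))\Psi(x)$, with $C$ independent of $T_0$. Choose $T_0$ so that $CT_0^{-\beta}<\zeta/2$.

For $\Theta<T_0x$, apply Lemma 3.4 with $L=T_0x$. For $\Theta\ge x^2/T_0$, apply (3.7) with $L=x^2/T_0$; here the sets $J\in\mathcal O$ contribute only $o(\Psi(x))$. Up to an error $o(\Psi(x))$, these two ranges are thus covered by a bounded number of events
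$$\mathcal A=\bigcap_{i\in J}G_i(s,c'n),\qquad -T_0n\le s\le0,$$
where either $J\in\mathcal O$, $n=x$ and $c'=c$, or $J\in\mathcal B$, $n=x^2$ and $c'=1/T_0$.

Take $T>2T_0$ large, and $\delta\le\delta_0\min(c,1/T_0)$. By (3.5), the part of $\mathcal A$ on which some $E_i(s,2^kc'n)$ occurs, with $i\in J$ and $2^kc'>T/2$, has probability at most $C'\psi_J(n)/T$. The constant $C'$ does not depend on $T$.

On the rest of $\mathcal A$, off $E_0(0,Tn)$, each station of $J$ has a service longer than $\delta n$ among the first $2bTn$ begun after $-Tn$. The probability that this is so, and that there is also a further such service at some station, is $o(\psi_J(n))$. Hence
$$\mathbb P[\mathcal A\setminus\Lambda_J(n)]\le(C'/T+o(1))\,\psi_J(n),$$
and taking $T$ large completes the proof. ⋄

### 3.3 Proof of Theorem 2.2

Fix $J\in\mathcal O\cup\mathcal B$ and $T$, and regard the fluid path on $[0,T]$ as a function of $(\tau,y)$. Its *history* is the list of the events that end the successive phases, reaching time $T$ being one such event. There are finitely many histories. The points $(\tau,y)$ with a given history form a convex polyhedral set. On this set, the phase endpoints and the values of $q$ at them are affine in $(\tau,y)$.

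Call $(\tau,y)$ *generic* if it is an interior point of its polyhedral set. The other points form a null set. The map $(\tau,y)\mapsto(u,y)$ given by $u_i=z_i(\tau_i)$ is Lipschitz, so $\nu_J$-almost every $(u,y)$ gives a generic $(\tau,y)$.

The existence of the limit in the next lemma is proved by the monotonicity argument of Mandelbaum & Ramanan (2010). We also need the limit to be stable when the pauses move.

**Lemma 3.5.** *Let $J\in\mathcal B$, and let $\chi$ be continuous with $\chi(0)=0$. Then $Z(T)$ exists. If $(\tau^n,y^n)$ converges to a generic $(\tau,y)$, with corresponding paths $f^n$ and $f$, and if $M_n\to\infty$, then*
$$M_n\Gamma_j(f^n+\chi/M_n)(T)\to Z(T).$$

**Proof.** Let $\ell^M$ be the regulator of $f+\chi/M$, and put $h:=M(\ell^M-\ell)$. Since $P^{\top}\ell-f=\ell-q$, equation (2.1) becomes
$$h_i(t)=\sup_{s\le t}\big\{(P^{\top}h)_i(s)-\chi_i(s)-Mg_i(s,t)\big\},$$
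where $g_i(s,t):=q_i(s)+\ell_i(t)-\ell_i(s)\ge0$. The right side is a monotone contraction in $h$. Its fixed point $h=\mathcal H(\chi,Mg)$ is therefore nonincreasing in its second argument, and Lipschitz in $\chi$ with a constant not depending on that argument.

As $|h|\le C_\Gamma\|\chi\|$, it follows that $h$ converges pointwise as $M\to\infty$. By (3.3),
$$M\Gamma_j(f+\chi/M)(T)=\chi_j(T)+(Rh)_j(T),$$
and so $Z(T)$ exists.

For large $n$, the paths for $(\tau^n,y^n)$ and $(\tau,y)$ have the same history. Let $\vartheta_n$ be the piecewise linear homeomorphism of $[0,T]$ taking the phases of the latter to those of the former. It tends uniformly to the identity. Corresponding phases have the same slopes, and the same $q_i$ vanish at corresponding endpoints. The phase lengths and the nonzero endpoint values have ratios tending to 1. Hence, for large $n$,
$$\tfrac12g(s,t)\le g^n(\vartheta_ns,\vartheta_nt)\le2g(s,t).$$
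Since $\chi\circ\vartheta_n\to\chi$ uniformly, the corresponding $h^n$ satisfy
$$\mathcal H(\chi,2M_ng)(T)-o(1)\le h^n(T)\le\mathcal H(\chi,\tfrac12M_ng)(T)+o(1).$$
Both bounds tend to $\lim_M\mathcal H(\chi,Mg)(T)$. As (3.3) also gives $q^n_j\equiv0$, the lemma follows. ⋄

From now on, write $Y:=q_j$ and $n:=x$ if $J\in\mathcal O$, and write $Y:=Z$ and $n:=x^2$ if $J\in\mathcal B$. Put $\mathcal R:=(0,2bT]^J\times(\delta,\infty)^J$.

**Lemma 3.6.** *As $x\to\infty$, all limit points of $\mathbb P[Q_j(0)>x,\ \Lambda_J(n)]/\psi_J(n)$ lie between $\int_{\mathcal R}\mathbb P[Y(T)>1]\,d\nu_J$ and $\int_{\mathcal R}\mathbb P[Y(T)\ge1]\,d\nu_J$.*

**Proof.** By regular variation, $\mathbb P[\Lambda_J(n)]\sim\nu_J(\mathcal R)\psi_J(n)$. Condition on $\Lambda_J(n)$, and let the long service at $i\in J$ have index $nu_i^n$ and length $ny_i^n$. Then $(u^n,y^n)$ converges in law to the normalized restriction of $\nu_J$ to $\mathcal R$.

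The other service times involved are independent of $(u^n,y^n)$, and their law is within total variation distance $o(1)$ of the unconditioned one. The arrivals, the routing and the state at time $-Tn$ are unaffected by the conditioning. By the theorems of Donsker and Skorokhod, we may therefore suppose that, almost surely:

- $(u^n,y^n)\to(u,y)$, with $(\tau,y)$ generic;
- the state at time $-Tn$ is $o(\sqrt n)$;
- the centred partial sum processes of the other inputs, divided by $\sqrt n$, converge uniformly to Brownian motions independent of $(u,y)$.

Apply (3.6) from time $-Tn$, with the long services as pauses, and divide time and space by $n$. Let $\tau_i^n$ be the scaled starting times of the pauses. Since $X/n\to0$, along any subsequence on which $\tau^n\wedge T\to\hat\tau$, the pair $(Q,D)/n$ converges uniformly to the fluid path $(\hat q,\hat z)$ with pauses $(\hat\tau,y)$. Moreover, $\hat z_i(\hat\tau_i)\le u_i$, with equality if $\hat\tau_i<T$.

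We claim that $\hat\tau=\tau\wedge T$. If not, let $t<T$ be the first time at which a pause begins in one path but not in the other. The paths agree up to $t$. If $\hat\tau_k=t$, then $z_k(t)=u_k$, and so $\tau_k=t$ also. Hence $\tau_i=t<\hat\tau_i$ for some $i$.

By genericity, no other event ends the phase at $t$, because decreasing $\tau_i$ would break such a tie. So $\hat z_i$ keeps its slope just after $t$. This slope is positive, since $\tau_i$ is a first hitting time. This contradicts $\hat z_i(\hat\tau_i)\le u_i$, and proves the claim.

Thus $(Q,D)/n\to(q,z)$ uniformly, which gives $Q_j(0)/x\to Y(T)$ for $J\in\mathcal O$.

For $J\in\mathcal B$, the convergence of $D/n$ shows that $X/x\to\chi$ uniformly. If $\tau_i>T$, then $z_i(T)<u_i$, so the long service at $i$ has not begun by time 0 when $n$ is large. By the Lipschitz property and Lemma 3.5,
$$Q_j(0)/x=x\,\Gamma_j(f^n+\chi/x)(T)+o(1)\to Z(T).$$
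The portmanteau theorem now gives the result in both cases. ⋄

**Lemma 3.7.** *The integral $\int\mathbb P[Y(T)>1]\,d\nu_J$ is nondecreasing in $T$, and its limit $K_J$ lies in $(0,\infty)$. Also, $\int\mathbb P[Y(T)\ge1]\,d\nu_J\le K_J$, and $Y(T)=0$ if some $u_i>2bT$.*

**Proof.** *Monotonicity and scaling.* Suppose that only stations in $J'$ have paused by time $t>0$. Then
$$M\,\Gamma_i(f+\chi/M)(t)\to0\qquad\text{for }i\in U(J'). \tag{3.9}$$
To see this, apply Lemma 3.1 to $\Gamma(f+\chi/M)$ on $[t-\eta,t]$, with $D=m-\ell^M$. The initial content of $U(J')$ is $O(1/M)$, and $e$ is $1/M$ times the oscillation of $\chi$ on the interval. Letting $M\to\infty$ and then $\eta\to0$ gives (3.9).

By (3.3), (3.9) and the minimality of $J$, we have $Y(T)=0$ if some $\tau_i>T$. This is so, in particular, if some $u_i>2bT$.

Replacing each $u_i$ by $u_i+\lambda_is$ delays the fluid path by $s$. By (3.9) with $J'=\emptyset$, it also delays $Z$ by $s$, in law. This proves the monotonicity in $T$.

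Multiplying $u$, $y$ and $T$ by $s$ multiplies $\nu_J$ by $s^{-\kappa_J}$. It multiplies $q_j(T)$ by $s$, and $Z(T)$ by $\sqrt s$ in law. Hence, for $w>0$,
$$\int\mathbb P[Y(T)>w]\,d\nu_J\ \uparrow\ \begin{cases}w^{-\kappa_J}K_J,&J\in\mathcal O,\\ w^{-2\kappa_J}K_J,&J\in\mathcal B.\end{cases} \tag{3.10}$$
Letting $w\uparrow1$ gives the bound on $\int\mathbb P[Y(T)\ge1]\,d\nu_J$.

*Finiteness for $J\in\mathcal O$.* Fix $i\in J$. By Lemma 3.1, $q_{U(J\setminus\{i\})}$ vanishes outside an interval $\mathcal I_i=[\tau_i,\tau_i+Cy_i]$. By Lemma 3.2 and minimality, $q_j$ can increase only within $\mathcal I_i$.

Suppose that $q_j(T)>1$. Then $q_j$ increases throughout a phase of length at least some fixed $c_3>0$. Hence every $y_i\ge c_3/C$, and the $\mathcal I_i$ have a common point $s\le T$ in $T+c_3\mathbb Z$. With $y_*:=\max_iy_i$, Lemma 3.1 for the empty set shows that the whole fluid is empty after time $s+C'y_*$. So $T-s\le C'y_*$, and there are $O(y_*)$ possible values of $s$.

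For given $y$, the relevant $\tau$ thus have Lebesgue measure $O(y_*\prod_iy_i)$, uniformly in $T$. So do the relevant $u$, being their Lipschitz image. This bound is integrable over $\{y_i\ge c_3/C\}$, because $\alpha_i>2$.

*Finiteness for $J\in\mathcal B$.* Replace each $F_i$, $i\in H\setminus J$, by a gamma distribution with the same mean and variance. This leaves $K_J$ unchanged, and in the new network $\Psi(x)=\psi_J(x^2)$. Theorem 2.1 gives $\mathbb P[Q_j(0)>x]=O(\psi_J(x^2))$ there. The lower bound in Lemma 3.6, with $\delta\to0$ and then $T\to\infty$, gives $K_J<\infty$.

*Positivity.* By (3.10), it is enough to show that $Y(T)>0$ with positive measure for some $T$. List $J$ as $i_1,\dots,i_k$, in nonincreasing order of distance from $\{i:a_i>0\}$ in the routing graph. Let the pause at $i_l$ begin in $(l-1,l-\tfrac12)$ and end in $(k,k+\eta)$, and put $T:=k+2\eta$.

Up to time $l$, no station preceding $i_l$ on a shortest path from outside has paused. By (3.2), the input rate at $i_l$ is bounded away from zero until then. Hence $z_{i_l}$ increases strictly up to $\tau_{i_l}$, and Fubini's theorem shows that the resulting $(u,y)$ have positive $\nu_J$-measure. Also, $q_{i_l}(l)$ is bounded away from zero.

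So, for small $\eta$, all stations of $J$ are nonempty and working during $(T-\eta,T]$. On this interval $z'$ is a supersolution of (1.2), and hence $z'\ge\theta^J$. For $J\in\mathcal O$, it follows that $q_j(T)>0$.

For $J\in\mathcal B$, reduce $\mu_j$ by $1/M$ during $(T-\eta,T]$. This adds $\chi_0/M$ to $f$, where $\chi_0(t):=(t-T+\eta)^+R\mathbf 1_j$. Put $w_j:=1$. For $i\ne j$, let $w_i$ be the expected number of visits to $i$ made by a customer leaving $j$, before any return to $j$. Then $(P^{\top}w)_i=w_i$ for $i\neq j$, while $r:=(P^{\top}w)_j<1$.

For large $M$, the stations of $J$ stay nonempty, and $\theta^J-w/M$ is a subsolution of the modified equations (1.2). The input rate at $j$ is therefore at least $\mu_j-r/M$. Hence $Z(T)\ge(1-r)\eta$ when $\chi=\chi_0$.

Now $Z(T)$ is continuous in $\chi$. Also, $\chi_0$ lies in the support of the law of $\chi$, because $v_j>0$ and $z_j'=\mu_j$ on $(T-\eta,T)$. Hence $\mathbb P[Z(T)>0]>0$. ⋄

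The upper bound in Theorem 2.2 now follows from Theorem 2.1 and Lemmas 3.6 and 3.7, since $\zeta$ is arbitrary and the $K_J$ are positive.

For the lower bound, the events $\Lambda_J(n)$ with the same $n$ are disjoint. If $J\in\mathcal O$, $J'\in\mathcal B$ and $i\in J'$, then (I) gives
$$\mathbb P[\Lambda_J(x)\cap\Lambda_{J'}(x^2)]=O\big(\psi_{J\setminus\{i\}}(x)\,\psi_i(x^2)\big)=o(\psi_J(x)).$$
We may thus add the lower bounds of Lemma 3.6. Letting $\delta\to0$ and then $T\to\infty$ proves the theorem. ⋄

Corollary 2.3(a) is immediate. For (b), note that $\tau_i=u_i/\lambda_i$. Substitute $T-\tau_i=y_it$, use the shift and scaling properties above, and integrate over $y_i$.

**Remark 3.8.** The condition $\alpha_i>2$ does more than supply Gaussian limits. It bounds the number of pauses in Lemma 3.4, and it makes the second sum in (3.8) converge, which is what excludes the intermediate time scales. We make no claim about networks in which some $\alpha_i\le2$.
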